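\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Conditions for Quadratic Mean-Field Reflected BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mean-field reflected backward stochastic differential equations with unbounded data and a driver of quadratic growth in $z$. Hu, Moreau and Wang proved well-posedness when the driver is convex or concave, the data have all exponential moments, and the Lipschitz constants of the obstacle satisfy $4(\gamma_1+\gamma_2)<1$. We prove existence under $\gamma_1+\gamma_2<1$, without convexity, and with one exponential moment of critical order. Uniqueness holds for convex or concave drivers above the critical order, and for locally Lipschitz drivers under a doubly exponential moment. Counterexamples show that these conditions are sharp. In particular, the BSDE with driver $z|z|/2$ can have infinitely many solutions with exponential moments of every order.
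\end{abstract}

\noindent\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ on a complete probability space $(\Omega,\mathscr F,\PP)$, with augmented natural filtration $(\mathscr F_t)_{0\le t\le T}$. We consider the mean-field reflected backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:main}
\begin{cases}
Y_t=\xi+\int_t^T f(s,Y_s,\PP_{Y_s},Z_s)\,ds-\int_t^T Z_s\,dB_s+K_T-K_t,& 0\le t\le T,\\[2pt]
Y_t\ge h(t,Y_t,\PP_{Y_t}),\qquad \int_0^T\big(Y_t-h(t,Y_t,\PP_{Y_t})\big)\,dK_t=0.
\end{cases}
\end{equation}
Here $\PP_{Y_t}$ is the law of $Y_t$, the scalar terminal value $\xi$ is $\mathscr F_T$-measurable, and the driver $f$ and the obstacle $h$ are progressively measurable random functions.\medskip

Reflected BSDEs with a prescribed obstacle go back to El Karoui et al.\ \cite{EKP}. Equation \eqref{eq:main} was introduced by Djehiche, Elie and Hamad\`ene \cite{DEH} as a model for life insurance reserves. The usual assumption on the obstacle is
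\begin{equation}\label{eq:usual}
|h(t,y_1,v_1)-h(t,y_2,v_2)|\le\gamma_1|y_1-y_2|+\gamma_2W_1(v_1,v_2),
\end{equation}
with $\gamma_1,\gamma_2$ small. For Lipschitz drivers and $p$-integrable data, $p>1$, the condition in \cite{DEH,HMW} is $(\gamma_1+\gamma_2)^{p-1}\big((\frac p{p-1})^p\gamma_1+\gamma_2\big)<1$, and the one of Djehiche, Dumitrescu and Zeng \cite{DDZ} bounds $2^{p-1}(\gamma_1^p+\gamma_2^p)$ by $1$. The weaker condition
\begin{equation}\label{eq:small}
\gamma_1+\gamma_2<1
\end{equation}
was known to suffice in the $L^1$ theory of \cite{DEH}, for drivers independent of $z$, and for quadratic drivers with bounded data \cite[Theorem 3.1]{HMW}.\medskip

For quadratic drivers and unbounded data, the reference result is due to Hu, Moreau and Wang \cite[Theorem 4.1]{HMW}. It gives a unique solution under three restrictions: $4(\gamma_1+\gamma_2)<1$, the driver is convex or concave in $z$, and the data have exponential moments of all orders. Their method was carried over to marked point processes by Lin and Xu \cite{LX} and to conditional expectations by Li \cite{Li}. Li also removes the smallness condition by penalization for monotone coefficients, but the resulting process is not guaranteed to be continuous and to satisfy the Skorokhod condition.\medskip

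The last two restrictions come from the theory of ordinary quadratic BSDEs. Suppose that the driver is bounded by $\alpha+\beta|y|+\frac\gamma2|z|^2$. After the work of Kobylanski \cite{K} on bounded data, Briand and Hu \cite{BH06} proved existence when $\E[\exp(\gamma e^{\beta T}|\xi|)]<\infty$. For convex drivers, uniqueness was proved in \cite{BH08} among solutions with all exponential moments. Delbaen, Hu and Richou needed only a moment of order larger than $\gamma$ in \cite{DHR11}, and reached the order $\gamma$ under strong convexity in \cite{DHR15}. Reflected versions are due to Kobylanski et al.\ \cite{KLQT} and to Bayraktar and Yao \cite{BY}. The uniqueness theorems for non-convex drivers and unbounded data in \cite{BR,FHT20,WZF,FHT26} require further structure of the driver or of the terminal value.\medskip

We determine how far each of the three restrictions can be removed. Put
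\begin{equation}\label{eq:zeta}
\zeta:=\max\Big\{|\xi|,\ \frac1{1-\gamma_1}\sup_{t\le T}h(t,0,\delta_0)^+\Big\}.
\end{equation}
Under \eqref{eq:small} we prove the following.
\begin{itemize}
\item A solution exists if $\E[\exp(\gamma e^{\beta T}\zeta)]<\infty$. The driver need only be continuous in $z$ (Theorem \ref{thm:exist}).
\item For a convex or concave driver, there is at most one solution such that $\sup_t|Y_t|$ has an exponential moment of some order larger than $\gamma$ (Theorem \ref{thm:unique}(i)).
\item For a locally Lipschitz driver, convexity can be replaced by $\E[\exp(e^{\lambda\sup_t|Y_t|})]<\infty$, with $\lambda$ above an explicit threshold (Theorem \ref{thm:unique}(ii)).
\end{itemize}
Theorem \ref{thm:sharp} shows that \eqref{eq:small} cannot be weakened, that the order $\gamma e^{\beta T}$ cannot be lowered, and that uniqueness for convex drivers fails at the order $\gamma$. It also shows that the uniqueness assertion of \cite[Theorem 4.1]{HMW} is false without convexity, and that our threshold for $\lambda$ is exact for drivers with a Lipschitz gradient. The two uniqueness counterexamples and the doubly exponential criterion apply to BSDEs without reflection or mean-field term. To our knowledge they are new in that setting too.\medskip

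The argument for \eqref{eq:small} has two steps. We first solve the constraint for $Y_t$, which turns it into $Y_t\ge\ell(t,\PP_{Y_t})$; for obstacles affine in $y$ this was noticed in \cite[Remark 3.1(e)]{DEH}. We then freeze only the law. A change of law moves the driver and the obstacle by a deterministic amount, so the corresponding solutions differ by a bounded process even though each is unbounded. The contraction can therefore be run in the supremum norm, where no constant is lost to Doob's or H\"older's inequality. The estimate survives monotone approximation of the driver, which is why existence needs no convexity.\medskip

Section 2 sets up this argument and applies it to Lipschitz drivers. Sections 3 and 4 treat existence and uniqueness in the quadratic case, and Section 5 contains the counterexamples. A stability lemma is proved in the Appendix.

\subsubsection*{Notation.}
We write $\E_t$ for conditional expectation given $\mathscr F_t$, and $Y^*=\sup_{t\le T}|Y_t|$. A number $r\in[1,\infty)$ is fixed throughout.
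\begin{itemize}
\item $\mathcal P_r(\R)$ is the set of laws with finite $r$-th moment, with the Wasserstein distance $W_r$. The distance $W_\infty\in[0,\infty]$ is the infimum over couplings of the essential supremum of the difference. Thus $W_1\le W_r\le W_\infty$.
\item $\mathcal L^p$ is the space of $p$-integrable $\mathscr F_T$-measurable random variables.
\item $\cS^p$ is the space of continuous adapted processes with $\|Y\|_{\cS^p}:=\|Y^*\|_{\mathcal L^p}<\infty$, and $\mathcal A^p$ consists of its non-decreasing elements starting from $0$.
\item $\mathcal H^{p,d}$ is the space of $\R^d$-valued progressive processes with $(\int_0^T|Z_t|^2dt)^{1/2}\in\mathcal L^p$.
\item $\mathbb S^q$ and $\mathbb D^\lambda$ are the sets of continuous adapted processes with $\E[e^{qY^*}]<\infty$ and $\E[\exp(e^{\lambda Y^*})]<\infty$, respectively. We put $\mathbb S^{q+}=\bigcup_{q'>q}\mathbb S^{q'}$ and $\mathbb D^{\lambda+}=\bigcup_{\lambda'>\lambda}\mathbb D^{\lambda'}$.
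\item $\mathbb S=\bigcap_q\mathbb S^q$, $\mathcal H^d=\bigcap_p\mathcal H^{p,d}$ and $\mathcal A=\bigcap_p\mathcal A^p$.
\end{itemize}
For $\Q\ll\PP$, the relative entropy is $H(\Q)=\E^\Q[\log(d\Q/d\PP)]$. We use the classical inequality
\begin{equation}\label{eq:entropy}
\E^\Q[\eta]\le H(\Q)+\log\E[e^\eta],\qquad\eta\ge0.
\end{equation}
The letter $C$ denotes a constant that may change from line to line.

\section{The Lipschitz case}

\subsection{Preliminaries}

\begin{definition}
A solution of \eqref{eq:main} is a triple $(Y,Z,K)$ satisfying \eqref{eq:main}, where $Y\in\cS^r$, $Z$ is progressive with $\int_0^T|Z_t|^2dt<\infty$ a.s., and $K$ is continuous, adapted and non-decreasing with $K_0=0$.
\end{definition}
By uniqueness of the semimartingale decomposition, $Y$ determines $Z$ and $K$. The following conditions are used in every section. The inequalities are required for all $(t,\omega)$, $y,y_i\in\R$, $v,v_i\in\mathcal P_r(\R)$ and $z\in\R^d$.
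\begin{description}
\item[(A1)] $\xi\in\mathcal L^p$ for some $p>1$ with $p\ge r$, and $\xi\ge h(T,\xi,\PP_\xi)$.
\item[(A2)] The paths of $h(\cdot,y,v)$ are continuous. For some constant $\Lambda$, both $|h(t,y_1,v_1)-h(t,y_2,v_2)|$ and $|f(t,y_1,v_1,z)-f(t,y_2,v_2,z)|$ are at most $\Lambda\big(|y_1-y_2|+W_r(v_1,v_2)\big)$.
\item[(A3)] There are $\gamma_1\in\R$ and $\gamma_2\ge0$ such that
\begin{align*}
h(t,y_1,v)-h(t,y_2,v)&\le\gamma_1(y_1-y_2)&&\text{if }y_1\ge y_2,\\
|h(t,y,v_1)-h(t,y,v_2)|&\le\gamma_2W_\infty(v_1,v_2)&&\text{if }W_\infty(v_1,v_2)<\infty.
\end{align*}
\end{description}

\begin{remark}{\upshape
No restriction is placed on $\Lambda$. Condition \eqref{eq:usual} implies (A3) with the same $\gamma_1,\gamma_2$, but (A3) is weaker. For example, $c$ times the expected shortfall $\varepsilon^{-1}\int_{1-\varepsilon}^1F_v^{-1}(u)\,du$ has Lipschitz constant $c/\varepsilon$ for $W_1$, while it satisfies (A3) with $\gamma_2=c$.}
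\end{remark}

For the rest of this subsection we assume (A1)--(A3) and \eqref{eq:small}. In particular $\gamma_1<1$.

\begin{lemma}\label{lem:root}
The equation $y=h(t,y,v)$ has a unique root $\ell(t,v)$, and $y-h(t,y,v)$ has the same sign as $y-\ell(t,v)$. The random function $\ell$ is adapted and continuous in $(t,v)$. Moreover,
\begin{equation}\label{eq:ell}
\ell(t,\delta_0)\le\frac{h(t,0,\delta_0)^+}{1-\gamma_1},\qquad
|\ell(t,v_1)-\ell(t,v_2)|\le\frac{\min\{\Lambda W_r(v_1,v_2),\gamma_2W_\infty(v_1,v_2)\}}{1-\gamma_1},
\end{equation}
where the second term of the minimum is omitted if $W_\infty(v_1,v_2)=\infty$.
\end{lemma}
\begin{proof}
The function $F(y)=y-h(t,y,v)$ is continuous, and $F(y_1)-F(y_2)\ge(1-\gamma_1)(y_1-y_2)$ for $y_1\ge y_2$. This gives the root, the statement on signs, and $|y-\ell(t,v)|\le|F(y)|/(1-\gamma_1)$. Taking $y=0$ and looking at the sign gives the first bound. Taking $y=\ell(t',v')$ gives
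\[
|\ell(t',v')-\ell(t,v)|\le\frac{|h(t',y,v')-h(t,y,v)|}{1-\gamma_1},
\]
which implies continuity and the second bound. Finally, $\{\ell(t,v)\le y\}=\{h(t,y,v)\le y\}\in\mathscr F_t$.
\end{proof}

Given a driver $g(t,y,z)$ and a continuous adapted process $L$, let $\mathrm R(\xi,g,L)$ denote the reflected BSDE
\[
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s+K_T-K_t,\qquad Y\ge L,\qquad\int_0^T(Y_t-L_t)\,dK_t=0.
\]
Let $\cS^r_\xi=\{U\in\cS^r:U_T=\xi\}$; this set contains $(\E_t[\xi])_t$. For $U\in\cS^r_\xi$ put
\[
f^U(t,y,z)=f(t,y,\PP_{U_t},z),\qquad L^U_t=\ell(t,\PP_{U_t}).
\]
Since $t\mapsto\PP_{U_t}$ is $W_r$-continuous, $L^U$ is continuous, and $L^U_T\le\xi$ by (A1). By Lemma \ref{lem:root}, a triple with $Y\in\cS^r_\xi$ solves \eqref{eq:main} if and only if it solves $\mathrm R(\xi,f^Y,L^Y)$.\medskip

Consider a continuous semimartingale of the form
\[
dY_t=-g(t,Y_t,Z_t)\,dt-dV_t+Z_t\,dB_t,
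\]
with $V$ continuous, adapted and of finite variation. We call it a \emph{subsolution} of $\mathrm R(\xi,g,L)$ if $Y_T\le\xi$ and $\one_{\{Y>L\}}dV\le0$. We call it a \emph{supersolution} if $Y_T\ge\xi$, $Y\ge L$ and $dV\ge0$. A solution is both. The choice $L\equiv-\infty$ is allowed here and corresponds to a BSDE without reflection.
\begin{description}
\item[Comparison principle in a class $\mathcal C$:] for all $\xi$ and $L$, every subsolution $Y\in\mathcal C$ and every supersolution $Y'\in\mathcal C$ of $\mathrm R(\xi,g,L)$ satisfy $Y\le Y'$.
\end{description}
Fix $\theta\in(\frac{\gamma_2}{1-\gamma_1},1)$, and put
\[
a=\Lambda\Big(1+\frac1\theta\Big),\qquad c_0=e^{aT}\max\Big\{1,\frac\Lambda{1-\gamma_1}\Big\},\qquad
\|U\|_a=\Big\|\sup_{t\le T}e^{at}|U_t|\Big\|_{\mathcal L^\infty}\in[0,\infty].
\]
The next lemma is the source of condition \eqref{eq:small}.

\begin{lemma}\label{lem:shift}
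Let $\mathcal C\subset\cS^r$ be stable under addition of deterministic $C^1$ functions. For $i=1,2$, let $U^i\in\cS^r_\xi$, let $Y^i\in\mathcal C$ solve $\mathrm R(\xi,f^{U^i},L^{U^i})$, and suppose that $f^{U^i}$ satisfies the comparison principle in $\mathcal C$. Then
\begin{equation}\label{eq:key}
\|Y^1-Y^2\|_a\le\min\big\{c_0\|U^1-U^2\|_{\cS^r},\ \theta\|U^1-U^2\|_a\big\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $A<\infty$ be the right-hand side of \eqref{eq:key}. Put $\phi(t)=Ae^{-at}$ and $w(t)=W_r(\PP_{U^1_t},\PP_{U^2_t})$. We have
\[
w(t)\le\|U^1-U^2\|_{\cS^r},\qquad w(t)\le W_\infty(\PP_{U^1_t},\PP_{U^2_t})\le e^{-at}\|U^1-U^2\|_a.
\]
Whichever term attains the minimum, these bounds and \eqref{eq:ell} give
\[
\theta w\le\phi,\qquad|L^{U^1}-L^{U^2}|\le\phi.
\]
Hence $\widehat Y=Y^2+\phi$ satisfies $\widehat Y\ge L^{U^1}$ and $\widehat Y_T\ge\xi$. Also $d\widehat Y=-f^{U^1}(t,\widehat Y,Z^2)\,dt-d\widehat V+Z^2dB$, where
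\[
d\widehat V=dK^2+\big(a\phi+f^{U^2}(t,Y^2,Z^2)-f^{U^1}(t,\widehat Y,Z^2)\big)\,dt\ge(a\phi-\Lambda\phi-\Lambda w)\,dt\ge0.
\]
So $\widehat Y$ is a supersolution of $\mathrm R(\xi,f^{U^1},L^{U^1})$, and $Y^1\le Y^2+\phi$. Exchanging the indices finishes the proof.
\end{proof}

\begin{lemma}\label{lem:fixed}
\emph{(i)} Let $\Gamma:\cS^r_\xi\to\cS^r_\xi$ be such that \eqref{eq:key} holds with $Y^i=\Gamma(U^i)$ for all $U^1,U^2$. Then $\Gamma$ has a fixed point.

\emph{(ii)} Let $\mathcal C$ be as in Lemma \ref{lem:shift}. If every $f^U$ satisfies the comparison principle in $\mathcal C$, then \eqref{eq:main} has at most one solution with $Y\in\mathcal C$.
\end{lemma}
\begin{proof}
(i) Fix $U^0\in\cS^r_\xi$. The set $\{U\in\cS^r_\xi:\|U-\Gamma(U^0)\|_a<\infty\}$ is complete for the distance $\|U-U'\|_a$. By the first bound in \eqref{eq:key} it contains the range of $\Gamma$, and by the second $\Gamma$ is a contraction on it.

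(ii) Apply Lemma \ref{lem:shift} to two solutions, with $U^i=Y^i$. The first bound shows that $\|Y^1-Y^2\|_a$ is finite, and the second that it is zero.
\end{proof}

All our comparison principles rest on one linearization. Let $g$ be $\Lambda$-Lipschitz in $y$. Let $(Y,Z,V)$ be a subsolution and $(Y',Z',V')$ a supersolution of $\mathrm R(\xi,g,L)$, and put $D=Y-Y'$, $\Delta=Z-Z'$. Suppose that $b$ is progressive, $\int_0^T|b_s|^2ds<\infty$ a.s., and
\begin{equation}\label{eq:b}
g(s,Y_s,Z_s)-g(s,Y'_s,Z'_s)\le\Lambda|D_s|+\langle b_s,\Delta_s\rangle.
\end{equation}
Fix $t\in[0,T]$ and define
\[
\sigma=\inf\{s\ge t:D_s\le0\}\le T,\qquad
\tau_n=\sigma\wedge\inf\Big\{s\ge t:\int_t^s\big(|b_u|^2+|Z_u|^2+|Z'_u|^2\big)du\ge n\Big\}.
\]
Then $D_\sigma^+=0$, and almost surely $\tau_n=\sigma$ for large $n$. For a stopping time $\tau$ with $t\le\tau\le\tau_n$, let $\Q_\tau$ be the probability with density $\exp(\int_t^\tau b_s\,dB_s-\frac12\int_t^\tau|b_s|^2ds)$. It agrees with $\PP$ on $\mathscr F_t$. The process $\widetilde B=B-\int_0^\cdot b_s\one_{[t,\tau]}(s)\,ds$ is a $\Q_\tau$-Brownian motion, and
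\begin{equation}\label{eq:H}
H(\Q_\tau)=\frac12\E^{\Q_\tau}\Big[\int_t^\tau|b_s|^2ds\Big]\le\frac n2.
\end{equation}

\begin{lemma}\label{lem:lin}
On $[t,\tau]$ we have $dV\le0$ and
\begin{equation}\label{eq:dD}
dD\ge-\Lambda D\,ds+|dV|+\Delta\,d\widetilde B.
\end{equation}
Consequently,
\begin{equation}\label{eq:lin}
\E[D_t^+]\le e^{\Lambda T}\E^{\Q_\tau}[D_\tau^+].
\end{equation}
\end{lemma}
\begin{proof}
On $[t,\sigma)$ we have $Y>Y'\ge L$, so $dV\le0$. Since $dV'\ge0$, \eqref{eq:b} gives \eqref{eq:dD}. Therefore $e^{\Lambda t}D_t^+\le e^{\Lambda\tau}D_\tau^+-\int_t^\tau e^{\Lambda s}\Delta_s\,d\widetilde B_s$; on $\{D_t\le0\}$ this is trivial because $\tau=t$. The stochastic integral has bounded quadratic variation, and \eqref{eq:lin} follows by taking expectations.
\end{proof}

\subsection{Well-posedness for Lipschitz drivers}

With $p$ as in (A1), we add the following condition.
\begin{description}
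\item[(B)] $f$ is uniformly Lipschitz in $z$, $f(\cdot,0,\delta_0,0)\in\mathcal H^{p,1}$ and $h(\cdot,0,\delta_0)^+\in\cS^p$.
\end{description}

\begin{theorem}\label{thm:lip}
Under \emph{(A1)--(A3)}, \emph{(B)} and \eqref{eq:small}, equation \eqref{eq:main} has a unique solution in $\cS^p\times\mathcal H^{p,d}\times\mathcal A^p$.
\end{theorem}

We use the following standard fact; see \cite{EKP} for $p=2$ and \cite{HP,BPTZ} for other $p>1$. Suppose that $g$ is Lipschitz in $(y,z)$, $g(\cdot,0,0)\in\mathcal H^{p,1}$, $\xi\in\mathcal L^p$, and $L$ is continuous with $L^+\in\cS^p$ and $L_T\le\xi$. Then $\mathrm R(\xi,g,L)$ has a solution in $\cS^p\times\mathcal H^{p,d}\times\mathcal A^p$. The comparison principle is also classical, and we check it in the form needed here.

\begin{lemma}\label{lem:complip}
A driver that is Lipschitz in $(y,z)$ satisfies the comparison principle in $\cS^p$, for any $p>1$.
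\end{lemma}
\begin{proof}
Inequality \eqref{eq:b} holds with the bounded process
\begin{equation}\label{eq:bquot}
b_s=\frac{g(s,Y_s,Z_s)-g(s,Y_s,Z'_s)}{|\Delta_s|^2}\,\Delta_s\one_{\{\Delta_s\ne0\}}.
\end{equation}
The densities of $\Q_{\tau_n}$ are thus bounded in $\mathcal L^{p/(p-1)}$. By \eqref{eq:lin} and H\"older's inequality, $\E[D_t^+]\le C\|D^*\one_{\{\tau_n<\sigma\}}\|_{\mathcal L^p}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
For $U\in\cS^r_\xi$ we have $(L^U)^+\in\cS^p$ by \eqref{eq:ell}. Let $\Gamma(U)\in\cS^p$ be the first component of the solution of $\mathrm R(\xi,f^U,L^U)$. By Lemmas \ref{lem:complip} and \ref{lem:shift}, $\Gamma$ satisfies \eqref{eq:key}. Lemma \ref{lem:fixed} gives existence and uniqueness.
\end{proof}

\section{Existence for quadratic drivers}

From now on the driver satisfies the following condition.
\begin{description}
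\item[(H1)] $f$ is continuous in $z$, and for some constants $\alpha,\beta\ge0$ and $\gamma>0$,
\[
|f(t,y,v,z)|\le\alpha+\beta\big(|y|+W_r(v,\delta_0)\big)+\frac\gamma2|z|^2.
\]
\end{description}
Recall that $\zeta$ is defined in \eqref{eq:zeta}.

\begin{theorem}\label{thm:exist}
Assume \emph{(A1)--(A3)}, \emph{(H1)}, \eqref{eq:small} and $\E[\exp(\gamma e^{\beta T}\zeta)]<\infty$. Then \eqref{eq:main} has a solution such that, for some constant $C$,
\begin{equation}\label{eq:bound}
|Y_t|\le C+\frac{e^{-\beta t}}\gamma\log\E_t\big[\exp(\gamma e^{\beta T}\zeta)\big],\qquad0\le t\le T.
\end{equation}
This solution has the following properties.
\begin{description}
\item[(i)] If $\E[\exp(qe^{\beta T}\zeta)]<\infty$ for some $q>\gamma$, then $Y\in\mathbb S^q$. If this holds for all $q$, then $(Y,Z,K)\in\mathbb S\times\mathcal H^d\times\mathcal A$.
\item[(ii)] If $\E[\exp(\exp(\lambda e^{\beta T}\zeta))]<\infty$ for some $\lambda>0$, then $Y\in\mathbb D^{\lambda'}$ for all $\lambda'\in(0,\lambda)$.
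\end{description}
\end{theorem}

The equation $\mathrm R(\xi,f^U,L^U)$ may now have many solutions. The point of the proof is to select one for each $U$ so that \eqref{eq:key} remains true. For $U\in\cS^r_\xi$, the driver $g=f^U$ satisfies
\begin{equation}\label{eq:growth}
|g(t,y,z)|\le\alpha'+\beta|y|+\frac\gamma2|z|^2
\end{equation}
with $\alpha'=\alpha+\beta\|U\|_{\cS^r}$. We start with an a priori bound of the type found in \cite{BH06,BY}. Put $M_t=\E_t[\exp(\gamma e^{\beta T}\zeta)]\ge1$ and
\[
X^U_t=\frac{e^{-\beta t}}\gamma\log M_t+\varphi(t),\qquad\text{where}\quad-\varphi'=\alpha'+\beta\varphi,\quad\varphi(T)=\frac{\Lambda\|U\|_{\cS^r}}{1-\gamma_1}.
\]
Since $\PP(M^*>u)\le M_0/u$, the process $X^U$ belongs to every $\cS^p$ with $p<\infty$.

\begin{lemma}\label{lem:apriori}
Let $g$ be Lipschitz in $(y,z)$ and satisfy \eqref{eq:growth} with $\alpha'=\alpha+\beta\|U\|_{\cS^r}$. Then the $\cS^2$-solution of $\mathrm R(\xi,g,L^U)$ satisfies $|Y|\le X^U$.
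\end{lemma}
\begin{proof}
Write $X=X^U\ge0$ and $dM=M\eta\,dB$, and put $\bar Z_t=e^{-\beta t}\eta_t/\gamma$. By It\^o's formula,
\[
dX_t=-\Big(\alpha'+\beta X_t+\frac\gamma2e^{\beta t}|\bar Z_t|^2\Big)dt+\bar Z_t\,dB_t,\qquad X_T\ge|\xi|.
\]
The variable $\ell(t,\delta_0)^+$ is $\mathscr F_t$-measurable and at most $\zeta$. Hence $X_t\ge\ell(t,\delta_0)^++\varphi(T)\ge L^U_t$ by \eqref{eq:ell}. In view of \eqref{eq:growth}, $X$ is a supersolution and $-X$ is a subsolution. Apply Lemma \ref{lem:complip}.
\end{proof}

The next lemma is a localized form of the monotone stability theorem of \cite{K}; see also \cite{BH06,KLQT,BY}. It is proved in the Appendix.

\begin{lemma}\label{lem:stab}
Let $g_n$ and $g$ satisfy \eqref{eq:growth} with the same constants. Assume that, for each $(t,\omega)$, $g$ is continuous in $(y,z)$ and $g_n\to g$ locally uniformly in $(y,z)$. Let $(Y^n,Z^n,K^n)$ solve $\mathrm R(\xi,g_n,L)$. Suppose that $Y^n$ is monotone in $n$ and that $|Y^n|\le X$ for a continuous adapted process $X$. Then $Y=\lim_nY^n$ is the first component of a solution of $\mathrm R(\xi,g,L)$.
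\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textbf{Step 1 (Approximation).} As in \cite{LSM}, we use inf-convolutions. Define
\[
f^\pm_n(t,y,v,z)=\inf_{z'\in\mathbb Q^d}\big\{f^\pm(t,y,v,z')+n|z-z'|\big\},\qquad f_{n,k}=f^+_n-f^-_k.
\]
The functions $f_n^\pm$ are $n$-Lipschitz in $z$ and $\Lambda$-Lipschitz in $(y,v)$, and $0\le f^\pm_n\uparrow f^\pm$. By Dini's theorem the convergence is locally uniform in $(y,z)$. Thus $|f_{n,k}|\le|f|$, and all the drivers $f_{n,k}$ satisfy (A2) with the constant $2\Lambda$. In this proof, $a$ and $c_0$ are computed with $2\Lambda$ in place of $\Lambda$.

For $U\in\cS^r_\xi$, let $\Gamma_{n,k}(U)$ be the $\cS^2$-solution of $\mathrm R(\xi,f_{n,k}^U,L^U)$. By Lemma \ref{lem:apriori}, $|\Gamma_{n,k}(U)|\le X^U$. By Lemma \ref{lem:complip}, $\Gamma_{n,k}(U)$ is non-decreasing in $n$ and non-increasing in $k$. By Lemma \ref{lem:shift}, with $\mathcal C=\cS^{2\vee r}$, each map $\Gamma_{n,k}$ satisfies \eqref{eq:key}, with constants that do not depend on $n$ or $k$.\medskip

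\noindent\textbf{Step 2 (The fixed point).} Define
\[
\Gamma(U)=\lim_{k\to\infty}\lim_{n\to\infty}\Gamma_{n,k}(U).
\]
Lemma \ref{lem:stab} shows that the inner limit solves the reflected BSDE with driver $(f^+-f_k^-)^U$. A second application shows that $\Gamma(U)$ solves $\mathrm R(\xi,f^U,L^U)$. We have $|\Gamma(U)|\le X^U$, so $\Gamma(U)\in\cS^r_\xi$. Inequality \eqref{eq:key} passes to pointwise limits and therefore holds for $\Gamma$. By Lemma \ref{lem:fixed}(i), $\Gamma$ has a fixed point $Y$. It solves \eqref{eq:main}, and $|Y|\le X^Y$ gives \eqref{eq:bound}.\medskip

\noindent\textbf{Step 3 (Integrability).} By \eqref{eq:bound}, $e^{\gamma Y^*}\le CM^*$. Doob's inequality with exponent $q/\gamma$ gives the first assertion of (i). The second follows from \cite[Proposition 2.2]{BY}: under \eqref{eq:growth}, a solution of $\mathrm R(\xi,g,L)$ with $Y\in\mathbb S^q$, $q>2\gamma$, has $\int_0^T|Z_t|^2dt$ and $K_T$ in $\mathcal L^p$ for $1<p<q/(2\gamma)$.

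For (ii), the function $\Phi(u)=\exp\big(\frac12(u\vee u_0)^{\lambda/\gamma}\big)$ is convex and non-decreasing if $u_0$ is large, and $\Phi(M_T)\in\mathcal L^2$. Doob's inequality for the submartingale $\Phi(M)$ gives $\E[\exp((M^*)^{\lambda/\gamma})]<\infty$. It remains to note that $e^{\lambda'Y^*}\le C+(M^*)^{\lambda/\gamma}$ for $\lambda'<\lambda$.
\end{proof}

\section{Uniqueness for quadratic drivers}

We consider three alternative conditions on the dependence of $f$ on $z$.
\begin{description}
\item[(H2)] Either $f(t,y,v,\cdot)$ is convex for all $(t,\omega,y,v)$, or it is concave for all $(t,\omega,y,v)$.
\item[(H3)] $|f(t,y,v,z_1)-f(t,y,v,z_2)|\le\kappa(1+|z_1|+|z_2|)|z_1-z_2|$ for a constant $\kappa$. In this case we put $\lambda_0=4\kappa+\gamma$.
\item[(H3')] $f$ is differentiable in $z$, and $\nabla_zf$ is $\kappa$-Lipschitz in $z$ for a constant $\kappa$. In this case we put $\lambda_0=\kappa$.
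\end{description}

\begin{theorem}\label{thm:unique}
Assume \emph{(A1)--(A3)}, \emph{(H1)} and \eqref{eq:small}.
\begin{description}
\item[(i)] Under \emph{(H2)}, equation \eqref{eq:main} has at most one solution with $Y\in\mathbb S^{\gamma+}$. It has exactly one if $\E[\exp(qe^{\beta T}\zeta)]<\infty$ for some $q>\gamma$.
\item[(ii)] Under \emph{(H3)} or \emph{(H3')}, equation \eqref{eq:main} has at most one solution with $Y\in\mathbb D^{\lambda_0+}$. It has exactly one if $\E[\exp(\exp(\lambda e^{\beta T}\zeta))]<\infty$ for some $\lambda>\lambda_0$.
\end{description}
\end{theorem}

\begin{remark}{\upshape
Part (i) and Theorem \ref{thm:exist}(i) show that the conclusion of \cite[Theorem 4.1]{HMW} holds with $4(\gamma_1+\gamma_2)<1$ replaced by \eqref{eq:small}. Part (ii) extends the existence and uniqueness in \cite[Theorem 3.1]{HMW} from bounded to unbounded data.}
\end{remark}

By Lemma \ref{lem:fixed}, what we need are comparison principles. In the next two lemmas, $g$ is $\Lambda$-Lipschitz in $y$ and satisfies \eqref{eq:growth}. We keep the notation of Lemma \ref{lem:lin} and put $R=\max\{Y^*,(Y')^*\}$. The first lemma adapts the duality and entropy argument of \cite{DHR11}, which was used in \cite{BY} for reflected equations with concave drivers.

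\begin{lemma}\label{lem:convex}
If $g$ satisfies \emph{(H2)}, the comparison principle holds in $\mathbb S^{\gamma+}$.
\end{lemma}
\begin{proof}
Choose $q>\gamma$ with $\E[e^{qR}]<\infty$, and $\delta>0$ with $\gamma(1+\beta\delta)<q$. Put $\bar\alpha_s=\alpha'+\beta(|Y_s|\vee|Y'_s|)$.

In the convex case, let $b_s$ be the subgradient of least norm of $g(s,Y_s,\cdot)$ at $Z_s$. It is progressive and satisfies \eqref{eq:b}. The subgradient inequality at the point $b_s/\gamma$ and \eqref{eq:growth} give
\[
\langle b_s,Z_s\rangle-g(s,Y_s,Z_s)\ge\frac{|b_s|^2}{2\gamma}-\bar\alpha_s.
\]
In the concave case, let $b_s$ be the supergradient of least norm of $g(s,Y'_s,\cdot)$ at $Z'_s$. Again \eqref{eq:b} holds, and testing at $-b_s/\gamma$ gives
\[
g(s,Y'_s,Z'_s)-\langle b_s,Z'_s\rangle\ge\frac{|b_s|^2}{2\gamma}-\bar\alpha_s.
\]
In both cases $|b|^2\le C(\bar\alpha+|Z|^2+|Z'|^2)$, so Lemma \ref{lem:lin} applies. Write $\Q_n=\Q_{\tau_n}$. On $[t,\tau_n]$ we have $dV\le0\le dV'$. Hence the $\Q_n$-drift of $Y$ in the convex case, and that of $-Y'$ in the concave case, is at least $(|b_s|^2/(2\gamma)-\bar\alpha_s)\,ds$.

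Suppose that $D_{t_0}\le0$ for some deterministic $t_0$, as is true for $t_0=T$. Let $t\in[(t_0-\delta)^+,t_0]$, so that $\sigma\le t+\delta$. Integrating the drift and using \eqref{eq:H} and \eqref{eq:entropy}, we obtain
\[
\frac1\gamma H(\Q_n)\le\E[R]+\alpha'T+(1+\beta\delta)\E^{\Q_n}[R]\le C+\frac{1+\beta\delta}q\big(H(\Q_n)+\log\E[e^{qR}]\big).
\]
Since $H(\Q_n)$ is finite, it follows that $\sup_nH(\Q_n)<\infty$. The densities of the $\Q_n$ therefore form a uniformly integrable martingale. Its limit defines a probability $\Q\ll\PP$ that agrees with $\Q_n$ on $\mathscr F_{\tau_n}$. By Fatou's lemma $H(\Q)<\infty$, and then $\E^\Q[R]<\infty$ by \eqref{eq:entropy}. Now \eqref{eq:lin} gives
\[
\E[D_t^+]\le2e^{\Lambda T}\E^\Q\big[R\one_{\{\tau_n<\sigma\}}\big]\longrightarrow0.
\]
Thus $D\le0$ on $[(t_0-\delta)^+,t_0]$. Finitely many such steps cover $[0,T]$.
\end{proof}

Without convexity the entropies need not stay bounded. We show instead that, until the processes leave $[-x,x]$, the entropy is at most about $e^{\lambda_0x}$. This is enough when the tails are doubly exponential.

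\begin{lemma}\label{lem:double}
If $g$ satisfies \emph{(H3)} or \emph{(H3')}, the comparison principle holds in $\mathbb D^{\lambda_0+}$.
\end{lemma}
\begin{proof}
Choose $\lambda_0<\lambda_1<\lambda_2<\lambda_3<\lambda$ with $\E[\exp(e^{\lambda R})]<\infty$.\medskip

\noindent\textbf{Step 1 (Linearization).} We find $b$ satisfying \eqref{eq:b} and
\begin{equation}\label{eq:drift}
|b|\le C(1+|Y|+|Z|+|\Delta|),\qquad
|\langle b,Z\rangle-g(s,Y,Z)|\le C(1+|Y|+|\Delta|^2)+\frac{\lambda_1}2|Z|^2.
\end{equation}
Under (H3), take $b$ as in \eqref{eq:bquot}. Then $|b|\le\kappa(1+2|Z|+|\Delta|)$, and \eqref{eq:drift} follows from \eqref{eq:growth} and Young's inequality, because $\lambda_1>4\kappa+\gamma$.

Under (H3'), take $b=\int_0^1\nabla_zg(s,Y,Z-u\Delta)\,du$. Then $|b-\nabla_zg(s,Y,Z)|\le\frac\kappa2|\Delta|$. Taylor's formula at $Z$ gives
\[
|g(s,Y,0)-g(s,Y,Z)+\langle\nabla_zg(s,Y,Z),Z\rangle|\le\frac\kappa2|Z|^2.
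\]
Taylor's formula at $0$ and \eqref{eq:growth} on the unit ball give $|\nabla_zg(s,Y,0)|\le C(1+|Y|)$. These bounds imply \eqref{eq:drift}, because $\lambda_1>\kappa$.\medskip

\noindent\textbf{Step 2 (The entropy).} Fix $t$ and $x\ge1$. Put
\[
\rho=\inf\{s\ge t:|Y_s|\vee|Y'_s|\ge x\}\wedge T,\qquad\tau=\tau_n\wedge\rho,\qquad\Q=\Q_\tau.
\]
The constants below do not depend on $n$ or $x$. On $\{\tau>t\}$ we have $|Y|\le x$ and $0\le D\le2x$ throughout $[t,\tau]$, and on $\{\tau=t\}$ all increments vanish. By \eqref{eq:dD},
\[
d(D^2)\ge(|\Delta|^2-2\Lambda D^2)\,ds+2D\Delta\,d\widetilde B.
\]
Integrating this inequality and \eqref{eq:dD}, we get
\begin{equation}\label{eq:VD}
\E^\Q\Big[\int_t^\tau|dV_s|+\int_t^\tau|\Delta_s|^2ds\Big]\le Cx^2.
\end{equation}
On $[t,\tau]$ we have $dY=(\langle b,Z\rangle-g(s,Y,Z))\,ds-dV+Z\,d\widetilde B$. The function $\psi(y)=\cosh(\lambda_2y)$ satisfies
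\[
\psi''-\lambda_1|\psi'|\ge\lambda_2(\lambda_2-\lambda_1)>0,\qquad\psi+|\psi'|\le Ce^{\lambda_2x}\ \text{ on }[-x,x].
\]
It\^o's formula for $\psi(Y)$ and \eqref{eq:drift} therefore give
\[
\E^\Q\Big[\int_t^\tau|Z_s|^2ds\Big]\le Ce^{\lambda_2x}\,\E^\Q\Big[1+\int_t^\tau(1+x+|\Delta_s|^2)\,ds+\int_t^\tau|dV_s|\Big]\le Cx^2e^{\lambda_2x}.
\]
Together with \eqref{eq:H}, \eqref{eq:drift} and \eqref{eq:VD}, this yields $H(\Q)\le Cx^2e^{\lambda_2x}$.\medskip

\noindent\textbf{Step 3 (Conclusion).} Apply \eqref{eq:entropy} to $e^{\lambda_3x}D_\tau^+$. By \eqref{eq:lin},
\[
e^{-\Lambda T}\E[D_t^+]\le e^{-\lambda_3x}\Big(Cx^2e^{\lambda_2x}+\log\E\big[\exp(e^{\lambda_3x}D^+_{\tau_n\wedge\rho})\big]\Big).
\]
Since $\exp(2e^{\lambda_3x}R)$ is integrable, we may let $n\to\infty$ and replace $\tau_n$ by $\sigma$. The variable $D^+_{\sigma\wedge\rho}$ vanishes unless $\rho<\sigma$, and in that case $R\ge x$. Hence
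\[
e^{\lambda_3x}D^+_{\sigma\wedge\rho}\le2Re^{\lambda_3R}\le C+e^{\lambda R}.
\]
The logarithm is thus bounded uniformly in $x$. Letting $x\to\infty$ gives $\E[D_t^+]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The classes $\mathbb S^{\gamma+}$ and $\mathbb D^{\lambda_0+}$ are contained in $\cS^r$ and are stable under addition of bounded continuous functions. Lemmas \ref{lem:convex} and \ref{lem:double} apply to every driver $f^U$, so uniqueness follows from Lemma \ref{lem:fixed}(ii). Existence in the stated classes follows from Theorem \ref{thm:exist}.
\end{proof}

\section{Optimality of the conditions}

In this section $d=1$. All the examples satisfy (A1)--(A3) and (H1). In (ii)--(iv) the obstacle does not depend on $(y,v)$, so $\gamma_1=\gamma_2=0$. In (iii) and (iv) we have $\alpha=\beta=0$ and $\gamma=1$; other values of $\gamma$ are obtained by scaling.

\begin{theorem}\label{thm:sharp}
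\begin{description}
\item[(i)] Let $\gamma_1,\gamma_2\ge0$ with $\gamma_1+\gamma_2\ge1$, and let $\xi=0$ and $f=0$. There is an obstacle satisfying \eqref{eq:usual} for which \eqref{eq:main} has no solution, and another for which it has infinitely many bounded solutions.
\item[(ii)] Let $f=\beta|y|+\frac\gamma2z^2$, $h=0$ and $\lambda<\gamma e^{\beta T}$. There is $\xi\ge0$ with $\E[e^{\lambda\xi}]<\infty$ for which \eqref{eq:main} has no solution.
\item[(iii)] There are a deterministic convex function $f(z)$ with $0\le f(z)\le\frac12z^2$, and $\xi\ge0$, such that \eqref{eq:main} with $h=0$ has a continuum of solutions with $K=0$ and $\E[e^{Y^*}]<\infty$.
\item[(iv)] There is $\xi$ with $\E[\exp(e^{\lambda|\xi|})]<\infty$ for all $\lambda<1$ such that the BSDE
\begin{equation}\label{eq:zz}
Y_t=\xi+\int_t^T\frac12Z_s|Z_s|\,ds-\int_t^TZ_s\,dB_s
\end{equation}
has a continuum of solutions with $Y^*=|\xi|$. They solve \eqref{eq:main} with $K=0$ and $h(t)=-\E_t[|\xi|]$.
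\end{description}
\end{theorem}

\begin{remark}{\upshape
Part (iii) shows that the strong convexity assumed in \cite{DHR15} cannot be replaced by convexity. In (iv), all the assumptions of \cite[Theorem 4.1]{HMW} hold except convexity, and the solutions lie in $\mathbb S\times\mathcal H^1\times\mathcal A$ by the result of \cite{BY} quoted in Section 3. So convexity cannot simply be dropped from that theorem, nor from the uniqueness theorem of \cite{BH08}.

The driver in \eqref{eq:zz} satisfies (H3') with $\kappa=1$. Uniqueness therefore holds in $\mathbb D^\lambda$ for $\lambda>1$ and fails for $\lambda<1$. We do not settle the borderline value $\lambda=1$, and we do not claim that the constant $4\kappa+\gamma$ under (H3) is optimal.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i) and (ii)]
(i) Put $c_i=\gamma_i/(\gamma_1+\gamma_2)\le\gamma_i$ and $h_0(y,v)=c_1y+c_2\int x\,v(dx)$. For $h=h_0$, any continuous non-increasing function $Y$ with $Y_T=0$ is a solution, with $Z=0$ and $K=Y_0-Y$. For $h=h_0+T-t$, taking expectations in the constraint gives $0\ge T-t$, which is false for $t<T$.

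(ii) Choose $\varepsilon\in(0,T)$ with $\lambda':=\gamma e^{\beta(T-\varepsilon)}>\lambda$. Let $\xi$ be $\mathscr F_\varepsilon$-measurable and exponentially distributed with rate $\lambda'$. For any solution, $Y\ge0$, and both $e^{\beta t}Y_t$ and $e^{\gamma Y_t}$ are non-negative local supermartingales, hence supermartingales. The first fact gives $Y_\varepsilon\ge e^{\beta(T-\varepsilon)}\xi$. The second then gives $e^{\gamma Y_0}\ge\E[e^{\lambda'\xi}]=\infty$, a contradiction.
\end{proof}

For the remaining two examples, put $t_k=T(1-2^{-k})$ for $k\ge0$.\medskip

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Define
\[
f(z)=\max\Big\{0,\ \sup_{k\ge0}\big(2^kz-\tfrac124^k\big)\Big\}.
\]
Since $2^kz-\frac124^k=\frac12z^2-\frac12(z-2^k)^2$, the function $f$ is convex and $0\le f(z)\le\frac12z^2$. For $c\in[\frac34,1)$, a power of two nearest to $c2^k$ is $2^k$, so
\begin{equation}\label{eq:fc}
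f(c2^k)=(c-\tfrac12)4^k.
\end{equation}
Let $u(t)=2^k$ on $[t_k,t_{k+1})$, and let $s(t)=\int_0^tu(t')^2dt'$. Then $s$ increases to infinity as $t\uparrow T$, and $\int_0^tu\,dB=\widehat B_{s(t)}$ for a Brownian motion $\widehat B$ on $[0,\infty)$. Put $X_s=1+\widehat B_s-s$, and let $S$ be the first zero of $X$, which is finite a.s. For $c\in[\frac34,1)$, define
\[
\xi=\frac S2,\qquad Y^c_t=\frac{s(t)\wedge S}2+cX_{s(t)\wedge S},\qquad Z^c_t=c\,u(t)\one_{\{s(t)<S\}}.
\]
By \eqref{eq:fc} and $f(0)=0$, we have $dY^c=-f(Z^c)\,dt+Z^cdB$. Moreover $Y^c\ge0$, $Y^c_T=\xi$ and $Y^c_0=c$. These are therefore distinct solutions.

It remains to check integrability. Let $p_n$ be the centered Gaussian density with variance $n\ge1$. By the reflection principle and Girsanov's theorem, $X_n$ has on $\{S>n\}$ the density
\[
e^{1-x-n/2}\big(p_n(x-1)-p_n(x+1)\big)=e^{1-x-n/2}p_n(x-1)(1-e^{-2x/n})\le e^{1-x-n/2}\,x\,n^{-3/2},\qquad x>0.
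\]
Hence
\[
\E\big[e^{n/2+cX_n}\one_{\{S>n\}}\big]\le e\,(1-c)^{-2}n^{-3/2}.
\]
The process $s/2+cX_s$ has negative drift. On $[n,n+1]$ it exceeds its value at $n$ by at most $\sup_{0\le s\le1}|\widehat B_{n+s}-\widehat B_n|$. This variable is independent of the past and has all exponential moments. Summing over $n$, we obtain
\[
\E\big[e^{(Y^c)^*}\big]\le C\sum_{n\ge0}\E\big[e^{n/2+cX_n}\one_{\{S>n\}}\big]<\infty.
\]
\end{proof}

In the last example the sign of $Z$ alternates from one interval $[t_{k-1},t_k]$ to the next. On each interval the equation is then linearized by an exponential change of variable.\medskip

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iv)]
\textbf{Step 1 (The terminal value).} For $k\ge1$, let $A_k=\{B_{t_k}>B_{t_{k-1}}\}$. Let $N$ be the first $k$ for which $A_k$ fails, so that $\PP(N=k)=2^{-k}$. Put
\[
\varepsilon_k=\frac c{k\log^2(k+1)},\qquad\xi=(-1)^N\log\varepsilon_N,
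\]
where $c>0$ is chosen so that $\sum_k\varepsilon_k=\frac18$. For $\lambda<1$,
\[
\E\big[\exp(e^{\lambda|\xi|})\big]=\sum_{k\ge1}2^{-k}\exp(\varepsilon_k^{-\lambda})<\infty.
\]

\noindent\textbf{Step 2 (A family of bounded sequences).} Take any $w_1>0$ with $|\log(\sqrt2w_1)|\le\frac12$, and define
\begin{equation}\label{eq:rec}
w_{k+1}=\frac1{2w_k-\varepsilon_k}.
\end{equation}
In terms of $x_k=\log(\sqrt2w_k)$, this reads
\[
x_{k+1}=-x_k-\log\Big(1-\frac{\varepsilon_k}{2w_k}\Big).
\]
If $|x_k|\le1$, then $w_k\in[\frac14,2]$ and $\varepsilon_k/(2w_k)\le2\varepsilon_k\le\frac14$. In that case $w_{k+1}>0$ and $|x_{k+1}|\le|x_k|+4\varepsilon_k$. Since $\frac12+4\sum_k\varepsilon_k=1$, induction gives $w_k\in[\frac14,2]$ for all $k$. In particular $w_k>\varepsilon_k$.\medskip

\noindent\textbf{Step 3 (The solutions).} For $t\in[t_{k-1},t_k]$, put
\[
G^k_t=\varepsilon_k+2(w_k-\varepsilon_k)\,\PP(A_k\,|\,\mathscr F_t).
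\]
This is a martingale with values in $[\varepsilon_k,4]$. For $t<t_k$, the conditional probability is the standard normal distribution function evaluated at $(B_t-B_{t_{k-1}})/\sqrt{t_k-t}$. So $dG^k=G^k\eta^k\,dB$, with $\eta^k>0$ and $\int_{t_{k-1}}^{t_k}(\eta^k_t)^2dt<\infty$ a.s. On $\{N\ge k\}\in\mathscr F_{t_{k-1}}$, define
\[
Y_t=(-1)^k\log G^k_t,\qquad Z_t=(-1)^k\eta^k_t,\qquad t\in[t_{k-1},t_k),
\]
and put $Y_t=\xi$, $Z_t=0$ for $t\ge t_N$. By It\^o's formula, on the $k$-th interval,
\[
dY=-\frac{(-1)^k}2(\eta^k)^2dt+(-1)^k\eta^k\,dB=-\frac12Z|Z|\,dt+Z\,dB.
\]
We check continuity at the endpoints. The $k$-th piece starts at $(-1)^k\log w_k$. On $\{N=k\}$ it ends at $(-1)^k\log\varepsilon_k=\xi$. On $\{N>k\}$ it ends at $(-1)^k\log(2w_k-\varepsilon_k)$, which equals $(-1)^{k+1}\log w_{k+1}$ by \eqref{eq:rec}. Since $N<\infty$ a.s., $(Y,Z)$ solves \eqref{eq:zz}. Its initial value is $-\log w_1$, so different choices of $w_1$ give different solutions.

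Finally, for $k\le N$ we have $|\log G^k|\le\log(1/\varepsilon_k)\le|\xi|$. Hence $Y^*=|\xi|$, and $Y_t\ge-\E_t[|\xi|]$ because $Y$ is adapted.
\end{proof}

\begin{remark}{\upshape
The solutions just constructed also solve the BSDE whose driver equals $\frac12(-1)^kz^2$ on $[t_{k-1},t_k)$. Thus in (H2) the choice between convexity and concavity cannot be allowed to depend on time.}
\end{remark}

\appendix
\section{Appendix: proof of Lemma \ref{lem:stab}}

Let $\tau=\inf\{t:X_t\ge k\}\wedge T$, where $k>X_0$. Almost surely $\tau=T$ for large $k$. It therefore suffices to show that, for each $k$, the sequence $(Y^n,Z^n,K^n)$ converges on $[0,\tau]$ and that the equation passes to the limit. On this interval, $|Y^n|\le k$ and
\[
|g_n(t,Y^n,Z^n)|\le C+\frac\gamma2|Z^n|^2.
\]
All time integrals below are over $[0,\tau]$, and constants may depend on $k$.\medskip

\noindent\textbf{Step 1 (A bound on $Z^n$).} Since $K^n$ is non-decreasing,
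\[
de^{-2\gamma Y^n}\ge e^{-2\gamma Y^n}\big((\gamma^2|Z^n|^2-C)\,dt-2\gamma Z^n\,dB\big).
\]
After localization this gives $\sup_n\E[\int|Z^n|^2dt]<\infty$. Along a subsequence, $Z^n\one_{[0,\tau]}$ converges weakly in $L^2(dt\otimes d\PP)$ to a progressive process $Z$.\medskip

\noindent\textbf{Step 2 (Strong convergence).} Let
\[
\psi(y)=\frac{e^{8\gamma|y|}-1-8\gamma|y|}{32\gamma^2},\qquad\text{so that}\quad\tfrac12\psi''=1+4\gamma|\psi'|.
\]
Apply It\^o's formula to $\psi(Y^n-Y^m)$. The measure $dK^n$ is carried by $\{Y^n=L\}$, where $Y^n\le Y^m$, and similarly for $dK^m$. Thus $\int\psi'(Y^n-Y^m)\,d(K^n-K^m)\le0$. Moreover,
\[
|g_n(t,Y^n,Z^n)-g_m(t,Y^m,Z^m)|\le C+\frac{3\gamma}2|Z^n|^2+\gamma|Z^n-Z^m|^2.
\]
It follows that
\begin{multline*}
\E\Big[\int\big(1+3\gamma|\psi'(Y^n-Y^m)|\big)|Z^n-Z^m|^2dt\Big]\\
\le\E[\psi(Y^n_\tau-Y^m_\tau)]+\E\Big[\int|\psi'(Y^n-Y^m)|\Big(C+\frac{3\gamma}2|Z^n|^2\Big)dt\Big].
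\end{multline*}
Let $m\to\infty$ along the subsequence. The weight on the left converges boundedly and pointwise. By weak lower semicontinuity on the left and dominated convergence on the right, the inequality holds with $(Y,Z)$ in place of $(Y^m,Z^m)$. Using $|Z^n|^2\le2|Z^n-Z|^2+2|Z|^2$, we obtain
\[
\E\Big[\int|Z^n-Z|^2dt\Big]\le\E[\psi(Y^n_\tau-Y_\tau)]+\E\Big[\int|\psi'(Y^n-Y)|\big(C+3\gamma|Z|^2\big)dt\Big].
\]
The right-hand side tends to $0$ by dominated convergence. So the whole sequence $Z^n$ converges strongly to $Z$.\medskip

\noindent\textbf{Step 3 (Passage to the limit).} The sequence $g_n(t,Y^n,Z^n)$ converges in measure to $g(t,Y,Z)$ and is uniformly integrable. Hence it converges in $L^1(dt\otimes d\PP)$ on $[0,\tau]$. In It\^o's formula for $|Y^n-Y^m|^2$, the reflection term is again non-positive. The Burkholder--Davis--Gundy inequality then gives
\[
\E\Big[\sup_{t\le\tau}|Y^n_t-Y^m_t|^2\Big]\longrightarrow0\qquad\text{as }n,m\to\infty.
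\]
Thus $Y$ is continuous. By the equation, $K^n$ converges uniformly on $[0,\tau]$, in probability, to a continuous non-decreasing process $K$, and $dY=-g(t,Y,Z)\,dt-dK+Z\,dB$. Along a subsequence, $Y^n$ and $K^n$ converge uniformly almost surely. Therefore
\[
\int(Y-L)\,dK=\lim_n\int(Y^n-L)\,dK^n=0.
\]
The relations $Y\ge L$ and $Y_T=\xi$ are preserved in the limit, which completes the proof.\ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}
\small
\bibitem{BY} E. Bayraktar and S. Yao, Quadratic reflected BSDEs with unbounded obstacles, \emph{Stochastic Process. Appl.} 122 (2012), 1155--1203; arXiv:1005.3565.
\bibitem{BPTZ} B. Bouchard, D. Possama\"{\i}, X. Tan and C. Zhou, A unified approach to a priori estimates for supersolutions of BSDEs in general filtrations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 154--172.
\bibitem{BH06} P. Briand and Y. Hu, BSDE with quadratic growth and unbounded terminal value, \emph{Probab. Theory Related Fields} 136 (2006), 604--618.
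\bibitem{BH08} P. Briand and Y. Hu, Quadratic BSDEs with convex generators and unbounded terminal conditions, \emph{Probab. Theory Related Fields} 141 (2008), 543--567.
\bibitem{BR} P. Briand and A. Richou, On the uniqueness of solutions to quadratic BSDEs with non-convex generators, arXiv:1801.00157.
\bibitem{DHR11} F. Delbaen, Y. Hu and A. Richou, On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 559--574.
\bibitem{DHR15} F. Delbaen, Y. Hu and A. Richou, On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions: the critical case, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 5273--5283.
\bibitem{DDZ} B. Djehiche, R. Dumitrescu and J. Zeng, A propagation of chaos result for weakly interacting nonlinear Snell envelopes, arXiv:2111.14315.
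\bibitem{DEH} B. Djehiche, R. Elie and S. Hamad\`ene, Mean-field reflected backward stochastic differential equations, arXiv:1911.06079.
\bibitem{EKP} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M. C. Quenez, Reflected solutions of backward SDE's, and related obstacle problems for PDE's, \emph{Ann. Probab.} 25 (1997), 702--737.
\bibitem{FHT20} S. Fan, Y. Hu and S. Tang, On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions, \emph{C. R. Math. Acad. Sci. Paris} 358 (2020), 227--235.
\bibitem{FHT26} S. Fan, Y. Hu and S. Tang, Systems of quadratic BSDEs with unbounded terminal data, arXiv:2611.29271.
\bibitem{HP} S. Hamad\`ene and A. Popier, $L^p$-solutions for reflected backward stochastic differential equations, \emph{Stoch. Dyn.} 12 (2012), 1150016.
\bibitem{HMW} Y. Hu, R. Moreau and F. Wang, Quadratic mean-field reflected BSDEs, arXiv:2201.10359.
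\bibitem{K} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000), 558--602.
\bibitem{KLQT} M. Kobylanski, J.-P. Lepeltier, M. C. Quenez and S. Torres, Reflected BSDE with superlinear quadratic coefficient, \emph{Probab. Math. Statist.} 22 (2002), 51--83.
\bibitem{LSM} J.-P. Lepeltier and J. San Mart\'{\i}n, Backward stochastic differential equations with continuous coefficient, \emph{Statist. Probab. Lett.} 32 (1997), 425--430.
\bibitem{Li} H. Li, Conditional reflected backward stochastic differential equations, arXiv:2610.29103.
\bibitem{LX} Y. Lin and K. Xu, Mean-field reflected BSDEs driven by a marked point process, arXiv:2401.07723.
\bibitem{WZF} Y. Wang, Y. Zhang and S. Fan, On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions: the certain exponential moment case, arXiv:2409.13463.
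\end{thebibliography}

\end{document}
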